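\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{notations}{Notations}
\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\g}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}

\title{The resonances of affine buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the resonances of almost every isotropic random walk of given range on an affine building of any rank: they are the values of the symbol of the walk at the residual points of the Plancherel density. For every irreducible isotropic walk of finite range, we also compute the resonances and residues along the real axis on the sheet reached by turning once around the spectral radius. For equal parameters these are indexed by the distinguished nilpotent orbits of the dual Lie algebra.
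\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $\mathcal X$ be a thick, locally finite, regular affine building of irreducible type and dimension $n$. Let $A$ be the transition operator of an isotropic random walk of finite range on its good vertices, and let $\rho$ be its spectral radius. The Green function
\[ G(x,y;z)=\sum_{k\ge0}A^k(x,y)\,z^{-k-1} \]
is the kernel of the resolvent $(z-A)^{-1}$. It is holomorphic for $|z|>\rho$ and continues to a multivalued function with finitely many singular points (Proposition \ref{period}). At a point $z_0$, each branch expands in terms $(z-z_0)^a\log^k(z-z_0)$ with $a$ rational. The least $a$ which occurs is the \emph{order} of the branch at $z_0$.

We call $z_0$ a \emph{resonance} if some branch of some $G(x,y;\cdot)$ has order $\le-1$ there. Thus a resonance is a pole, possibly superimposed on a branch point. Integrable threshold singularities such as $(z-z_0)^{-1/2}$ are not counted. There are two basic questions:
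\begin{itemize}
\item[(A)] Do resonances exist, and where are they?
\item[(B)] What are the residues?
\end{itemize}

These questions come from Riemannian symmetric spaces. There the continuation of the resolvent in arbitrary rank was begun by Mazzeo and Vasy \cite{MV} and by Strohmaier \cite{St}. Rank one was settled in \cite{MW,HP}, and Hilgert, Pasquale and Przebinda treated several spaces of rank two \cite{HPP1,HPP2}.

On a homogeneous tree the Green function is algebraic \cite{Ke,Ao}, and resonances of geometrically finite quotients of trees are studied in \cite{APW}. On buildings of higher rank there are a local limit theorem \cite{Pa2} and estimates for the heat kernel and for the Green function at real $z\ge\rho$ \cite{AST,Tr}. To our knowledge, (A) and (B) have not been answered for any irreducible building of dimension at least two. In this paper we treat all dimensions and all types.

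\subsection{}
The operator $A$ has a symbol $\varphi$, a Weyl group invariant Laurent polynomial on a complex torus $T$. The Green function is an integral of $\mu/(z-\varphi)$ over the compact form of $T$, where $\mu$ is the Plancherel density.

By work of Heckman and Opdam, the order of the pole of $\mu$ along a coset in $T$ is at most the codimension of the coset. The points where the order equals $n$ are the \emph{residual points}. They are the central characters of the discrete series of the affine Hecke algebra \cite{Op1}; see \cite{He} for the corresponding result on $p$-adic groups. The spherical spectrum of $\mathcal X$ contains none of them. We show that they reappear as resonances.

\subsection{}
Write $A=\sum_{\lambda\in\Lambda}c_\lambda A_\lambda$, where $A_\lambda$ is the averaging operator of the dominant coweight $\lambda$. Let $\Theta_t(x,y)$ be the spherical function attached to $t\in T$. These objects, and the nonzero constants $\kappa$ and $\mu^*(t)$ below, are defined in Section \ref{prelim}. Our first result concerns all branches at once.

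\begin{thm}[Resonances of a general walk]\label{main1}
Let $\Lambda$ be a finite set of dominant coweights, stable under $\lambda\mapsto\lambda^*$, which contains $0$ and the fundamental coweights. For almost every probability vector $(c_\lambda)_{\lambda\in\Lambda}$:
\begin{enumerate}
\item The resonances are exactly the numbers $\varphi(t)$, where $t$ is a residual point.
\item For such $t$, every branch of $G(x,y;z)-\Theta_t(x,y)G(x,x;z)$ has order $>-1$ at $\varphi(t)$.
\end{enumerate}
If $\Lambda$ is large enough, the same holds for almost every symmetric walk, with $\Theta_t$ replaced by $(\Theta_t+\Theta_{t^{-1}})/2$.
\end{thm}

The next results have no genericity hypothesis, so they apply to the simple random walk, that is, to the Laplacian. Let $G^\sharp$ be the branch obtained by coming from $+\infty$, turning once counterclockwise around $\rho$, and returning along the upper side of the real axis. Let $\mathcal R$ be the finite set of residual points in the positive real part of $T$.

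\begin{thm}[Residues for an arbitrary walk]\label{main2}
There are rational numbers $m(t)$, $t\in\mathcal R$, independent of the walk and given by the finite formula \eqref{mformula}, with the following property. For every irreducible isotropic walk of finite range and every real $z_0>\rho$, there is $\epsilon>0$ such that
\[
G^\sharp(x,y;z)=\frac{-\kappa}{z-z_0}\sum_{t\in\mathcal R,\ \varphi(t)=z_0}m(t)\,\mu^*(t)\,\Theta_t(x,y)+O(|z-z_0|^{-1+\epsilon})
\]
as $z\to z_0$. In particular, $z=1$ is always a resonance.
\end{thm}

Suppose now that all parameters of $\mathcal X$ equal $q$. Then $T$ is a maximal torus of a simply connected complex group $\widehat G$. Let $\g$ be its Lie algebra and $d_1,\dots,d_n$ the degrees of its Weyl group.

For a distinguished nilpotent $e\in\g$, choose an $\mathfrak{sl}_2$-triple containing $e$, and conjugate it so that its neutral element $h$ lies in $\operatorname{Lie}T$. Let $C(e)$ be the centralizer of the triple in $\widehat G$, a finite group. Let $2k_1+1,\dots,2k_r+1$ be the dimensions of the simple $\mathfrak{sl}_2$-summands of $\g$. Put $t_e=q^{h/2}$ and
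\[
R_e=\frac1{|C(e)|}\prod_{j=1}^n(1-q^{-d_j})\prod_{i=1}^r\frac{q^{k_i}-1}{1-q^{-k_i-1}}.
\]

\begin{thm}[Equal parameters]\label{main3}
For every irreducible isotropic walk of finite range, the resonances of $G^\sharp$ on $(\rho,\infty)$ are exactly the numbers $\varphi(t_e)$, where $e$ runs over the distinguished nilpotent orbits. The residue at $z_0$ is
\[ -\sum_{e:\ \varphi(t_e)=z_0}R_e\,\Theta_{t_e}(x,y). \]
\end{thm}

Up to the normalization of Haar measure, $R_e$ is the expression for formal degrees of discrete series found in \cite{HO2,Re}. We do not use this fact. For a walk in the null set excluded from Theorem \ref{main1}, we do not determine the resonances beyond those of Theorem \ref{main2}.

\subsection{}
Section \ref{prelim} collects what we need on residual cosets, and Section \ref{periods} writes $G$ as a period.

Theorem \ref{main1} is proved in Section \ref{general}, in two steps. To exclude resonances we adapt Malgrange's positivity argument \cite{Ma} to forms with logarithmic poles. To produce them, we transfer differential equations from the Plancherel measure to its iterated residues. This second step is an elementary form of the formalism of Fourier and Radon transforms of $D$-modules \cite{Br}.

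Section \ref{sheet} proves Theorem \ref{main2}. As in \cite{St,HPP1}, the jump of the resolvent is an integral over a sphere, which we continue radially. The numbers $m(t)$ are Jeffrey--Kirwan residues \cite{JK,BV}. In Section \ref{equal} we evaluate them with a moment map, by the method of \cite{JK}. A different geometric treatment of residues at residual points is given in \cite{KO}. The Appendix contains two lemmas on logarithmic forms.

\begin{notations}
We write $u\lesssim v$ if $u\le Cv$ for a constant $C$, and $u\asymp v$ if also $v\lesssim u$. A \emph{very general} point of a complex vector space is a point outside a countable union of proper algebraic subsets.
\end{notations}

\section{Preliminaries}\label{prelim}

\subsection{Basic objects}
We follow \cite[Section 1]{Pa2}. The building has parameters $q_0,\dots,q_n$, a root system $R$, a finite Weyl group $W$ and a coweight lattice $P$. The system $R$ is reduced, and the good vertices are the special ones, except in types $\widetilde A_1$ and $\widetilde C_n$ with $q_0\ne q_n$. In that case $R=BC_n$ and the good vertices are those of type $0$; we label the types so that $q_n>q_0$.

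We use a reduced root system $\Phi\subset P$ with labels $a_\alpha>1$ and $b_\alpha\ge1$.
\begin{itemize}
\item If $R$ is reduced, then $\Phi=R^\vee$, the label $a_\alpha$ is the parameter of the corresponding reflection, and $b_\alpha=1$.
\item If $R=BC_n$, then $\Phi=\{\pm e_i,\pm e_i\pm e_j\}$. The pair $(a_\alpha,b_\alpha)$ is $(\sqrt{q_0q_n},\sqrt{q_n/q_0})$ for $\alpha=\pm e_i$, and $(q_1,1)$ otherwise.
\end{itemize}

Let $T=\operatorname{Hom}(P,\C^\times)$, with compact form $T_u$, and let $\fa=\operatorname{Hom}(P,\R)$, with a $W$-invariant inner product. Measures on $\fa^*$ and $\fa$ give covolume one to $P$ and its dual. Let $t_0\in\exp\fa$ be defined by $t_0^\alpha=a_\alpha$ for the simple roots $\alpha$. Put $\lambda^*=-w_0\lambda$, where $w_0\in W$ is the longest element.

The following facts are proved in \cite{Mac} for Bruhat--Tits buildings and in \cite{Pa1} in general. The operators $A_\lambda$ span an algebra, which is isomorphic to $\C[T]^W$ by $A_\lambda\mapsto P_\lambda$. It is generated by the $A_\lambda$ with $\lambda$ fundamental. The Laurent polynomial $P_\lambda$ has nonnegative coefficients, and that of $t^\lambda$ is positive. Moreover $P_\lambda(t^{-1})=P_{\lambda^*}(t)$ and $P_\lambda(t_0)=1$.

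The symbol of $A=\sum c_\lambda A_\lambda$ is $\varphi=\sum c_\lambda P_\lambda$, and $\rho=\varphi(1)$. If $y$ is in position $\lambda$ from $x$, we put $\Theta_t(x,y)=P_{\lambda^*}(t)$.

\subsection{The Plancherel density}
Put
\[
\mu(t)=\prod_{\alpha\in\Phi}\frac{(1-t^\alpha)(1+t^\alpha)}{(1-a_\alpha^{-1}t^\alpha)(1+b_\alpha^{-1}t^\alpha)},
\qquad \kappa=\frac1{|W|}\sum_{w\in W}q_w^{-1},
\]
where $q_w$ is the product of the parameters along a reduced word for $w$. In the coordinates $t=e^\nu$, let $\omega=\kappa(2\pi i)^{-n}\mu\,d\nu$. This is a rational $n$-form on $T$, and its restriction to $T_u$ is the Plancherel measure. For $f\in\C[T]$ and large $|z|$, set
\[ G_f(z)=\int_{T_u}\frac{f\,\omega}{z-\varphi}. \]
The Plancherel formula \cite[Theorem 5.2 and Corollary 5.5]{Pa1} gives $G(x,y;z)=G_f(z)$ for $f(t)=\Theta_t(x,y)$.

For $t\in T$ define
\begin{align*}
\Phi_0(t)&=\{\alpha: t^\alpha=1\}\cup\{\alpha: b_\alpha>1,\ t^\alpha=-1\},\\
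\Phi_1(t)&=\{\alpha: t^\alpha=a_\alpha\}\cup\{\alpha: b_\alpha>1,\ t^\alpha=-b_\alpha\}.
\end{align*}
For $x\in\fa_\C$ near $0$ we have
\begin{equation}\label{local}
\mu(te^x)=\mu_t(x)\bigl(\mu^*(t)+O(x)\bigr),\qquad
\mu_t(x)=\frac{\prod_{\alpha\in\Phi_0(t)}\alpha(x)}{\prod_{\alpha\in\Phi_1(t)}\alpha(x)}.
\end{equation}
The factor in parentheses is holomorphic, and this defines $\mu^*(t)\ne0$.

\subsection{Some facts on residual cosets}
For a coset $L$ of a subtorus, let $\Phi_k(L)=\bigcap_{t\in L}\Phi_k(t)$ and $i(L)=|\Phi_1(L)|-|\Phi_0(L)|$.

\begin{dfn}[residual coset]
The coset $L$ is \emph{residual} if $i(L)=\operatorname{codim}L$. A \emph{residual point} is a residual coset of dimension zero.
\end{dfn}

\begin{thm}[Heckman--Opdam, Opdam; see {\cite{HO1}, \cite[Section 7]{Op1}, \cite{Op2}}]\label{HO}\leavevmode
\begin{enumerate}
\item[(a)] One has $i(L)\le\operatorname{codim}L$ for every $L$. There are finitely many residual cosets.
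\item[(b)] Let $p\in\fa$, and let $\fb\subset\fa$ be an intersection of root hyperplanes such that $e^p\exp\fb_\C$ is residual. Write $p=p'+v$ with $v\in\fb$ and $p'\perp\fb$. Then some $w\in W$ fixes $\fb$ pointwise and sends $p'$ to $-p'$.
\item[(c)] In (b), if $\fb\ne0$ then $e^{p'}$ is not a residual point.
\end{enumerate}
\end{thm}

Part (c) expresses that tempered residual cosets are not nested. We will use the theorem through the next two lemmas.

Let $t\in T$ and let $(\ell_1,\dots,\ell_n)$ be a basis of $\fa^*$ consisting of roots. Let $L_j$ be the coset of codimension $j$ through $t$ on which $\ell_1,\dots,\ell_j$ are constant. Put $o_j=j-i(L_j)\ge0$. For $\alpha\in\Phi$, let $j(\alpha)$ be the least $j$ with $\alpha\in\operatorname{span}(\ell_1,\dots,\ell_j)$.

\begin{lemma}\label{monomial}
For indeterminates $u_1,\dots,u_n$, and with $u_{n+1}=1$,
\[
\frac{\prod_{\alpha\in\Phi_0(t)}u_{j(\alpha)}}{\prod_{\alpha\in\Phi_1(t)}u_{j(\alpha)}}
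=\frac1{u_1\cdots u_n}\prod_{j=1}^n\Bigl(\frac{u_j}{u_{j+1}}\Bigr)^{o_j}.
\]
\end{lemma}

\begin{proof}
On both sides the exponent of $u_j$ is $i(L_{j-1})-i(L_j)=-1+o_j-o_{j-1}$, where $L_0=T$ and $o_0=0$.
\end{proof}

For $e^p\in\mathcal R$, consider the open convex cone
\[ \mathcal C_p=\{\xi\in\fa^*:\ \xi(p-wp)>0\text{ whenever }w\in W,\ wp\ne p\}. \]
It contains $\langle p,\cdot\rangle$. Summing over $W$ shows that $\xi(p)>0$ on $\mathcal C_p$.

\begin{lemma}\label{transversal}
Let $e^p\in\mathcal R$ and $\xi\in\mathcal C_p$. If $\fb\ne0$ is an intersection of root hyperplanes and $e^p\exp\fb_\C$ is residual, then $\xi$ is not identically zero on $\fb$.
\end{lemma}

\begin{proof}
Write $p=p'+v$ as in Theorem \ref{HO}. By (c), $v\ne0$. By (b), applied to $0$ and to $\fb$, there are $w_1,w_2\in W$ with $w_1p=-p$ and $w_2p=-p'+v$. Then $p-w_2w_1p=2v$, so $\xi(v)>0$.
\end{proof}

\section{The Green function as a period}\label{periods}

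Let $T'$ be the complement in $T$ of the poles of $\mu$. Fix $c\in\C^\times$ and put
\begin{equation}\label{family}
U=T'\times\C^\times,\qquad g(t,u)=\varphi(t)+cu,\qquad \Omega_f=f\,\omega\wedge\frac{du}u .
\end{equation}
The fibre $g^{-1}(z)$ is identified with $\{t\in T':\varphi(t)\ne z\}$. On it, the Gelfand--Leray form $\Omega_f/dg$ is $f\omega/(z-\varphi)$.

\begin{prop}\label{period}
For every $\varphi\in\C[T]$ there is a finite set $S\subset\C$ such that each $G_f$ continues analytically along all paths in $\C\setminus S$. Its branches span a finite-dimensional space. Near any $z_0$, each branch is a finite sum of functions $(z-z_0)^a\log^k(z-z_0)\,h(z)$, with $a$ rational and $h$ holomorphic. The same holds at infinity in the variable $1/z$.
\end{prop}

\begin{proof}
The map $g$ is a locally trivial fibration outside a finite set $S$ \cite[Corollaire 5.1]{Ve}. For large $|z|$, the torus $T_u$ is a cycle in $g^{-1}(z)$. Transporting this cycle along a path continues $G_f$ as a period of $\Omega_f/dg$. The other assertions are the regularity and monodromy theorems for periods of algebraic forms \cite{Ni,De}.
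\end{proof}

Consequently, a branch has order $>-1$ at $z_0$ if and only if it is integrable along a segment ending at $z_0$. This is also equivalent to its being $o(|z-z_0|^{-1})$ along such a segment.

\section{Description of the resonances of a general walk}\label{general}

\subsection{The setting}
Let $\widetilde W$ be either $W$ or the group generated by $W$ and $t\mapsto t^{-1}$. Let $\varphi_1,\dots,\varphi_N$ be generators of the algebra $\C[T]^{\widetilde W}$ which are real on $T_u$. The map
\[ X=(\varphi_1,\dots,\varphi_N):T\to\C^N \]
is finite, and its nonempty fibres are the $\widetilde W$-orbits. In this section $y\in\C^N$ is a parameter and $\varphi=y\cdot X$.

\subsection{Resonances come from residual points}

\begin{prop}\label{upper}
The following holds for $y$ outside a proper algebraic subset. Let $z_0\in\C$, and let $f\in\C[T]$ vanish at every residual point $t$ with $\varphi(t)=z_0$. Then every branch of $G_f$ has order $>-1$ at $z_0$.
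\end{prop}

\begin{proof}
Since $X$ is finite, we may assume that $\varphi$ is nonconstant on each residual coset of positive dimension.

\emph{Step A: compactification.} Choose a smooth projective $Y\supset U$, with simple normal crossing boundary, on which $(1:X:u)$ extends to a morphism $(x_0:\dots:x_{N+1})$ to $\mathbf P^{N+1}$. The set $\{x_0=0\}$ is a union of boundary components. Its complement maps to $T\times\C$, because $X$ is finite and $Y$ is normal.

By Bertini's theorem, for general $y$ there is $c\ne0$ such that the divisor of $\sigma=\sum y_jx_j+cx_{N+1}$ is transversal to every boundary stratum in $\{x_0=0\}$. We use this $c$ in \eqref{family} and put
\[ Z=\{(P,z)\in Y\times\C:\ \sigma(P)=z\,x_0(P)\}. \]
The projection $Z\to\C$ is projective and extends $g$.

Where $x_0\ne0$, the variety $Z$ is isomorphic to an open subset of $Y$. Near a point where $x_0=\sigma=0$, the boundary equations and $\sigma$ are part of a coordinate system on $Y$, and $x_0$ is a monomial in the boundary equations. There $Z$ has the same coordinates, with $\sigma$ replaced by $z$. So $Z$ is smooth, and near $\{x_0=0\}$ the fibre over $z_0$ is smooth and crosses the boundary normally.

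We now blow up within this fibre, away from $\{x_0=0\}$, until the union of the fibre and the boundary has simple normal crossings. By Lemma \ref{integrable}, it suffices to show that $\Omega_f$ has no pole along any component $E$ of the fibre.

\emph{Step B: the order along $E$.} A general point of $E$ has an image $(t,u_0)$ in $T\times\C$. Near $t$ we use the coordinates $te^x$, so that roots are linear functions of $x$. Let $v$ denote the order of vanishing along $E$ at the chosen point.

Choose roots $\ell_1,\dots,\ell_n$ successively, with $v_j=v(\ell_j)$ maximal among the roots outside $\operatorname{span}(\ell_1,\dots,\ell_{j-1})$. Then $v_1\ge\dots\ge v_n\ge v_{n+1}:=0$, and $v(\alpha)=v_{j(\alpha)}$ for every root. By \eqref{local} and Lemma \ref{monomial},
\[
\Omega_f=fh\,\eta,\qquad
\eta=\frac{d\ell_1}{\ell_1}\wedge\dots\wedge\frac{d\ell_n}{\ell_n}\wedge\frac{du}u,\qquad
v(h)=\sum_{j=1}^no_j(v_j-v_{j+1})\ge0 .
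\]
A wedge of logarithmic differentials has at most a simple pole. Suppose that $\Omega_f$ has a pole along $E$. Then $v(f)=v(h)=0$, and $\eta$ has a pole. If $k$ is the number of positive $v_j$, then $o_k=0$, so $L_k$ is residual.

Let $w$ be the list of those coordinates among $\ell_1,\dots,\ell_n,u$ which have order zero, and suppose it is nonempty. Set the other coordinates equal to zero in $g-z_0$. We obtain a holomorphic function of $w$ of positive order along $E$. It is not identically zero, because $g$ is nonconstant on $L_k\times\C$, and also on $L_k\times\{0\}$ when $k<n$.

Among the partial derivatives of this function, including the function itself, there is therefore one, $\gamma$, such that $v(\gamma)>0$ and $v(\partial\gamma/\partial w_i)=0$ for some $i$. Replace $dw_i/w_i$ by $d\gamma/\gamma$ in $\eta$, and call the result $\eta'$. Then
\[ \eta=\frac{\gamma}{w_i\,\partial\gamma/\partial w_i}\,\eta' \]
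has no pole, a contradiction.

Hence $w$ is empty. Thus $k=n$, the point $t$ is residual, and $E$ maps to $(t,0)$. It follows that $\varphi(t)=z_0$, so $f(t)=0$. This contradicts $v(f)=0$.
\end{proof}

\subsection{Every residual point gives a resonance}
Put $\mathcal E(y)=\int_{T_u}e^{y\cdot X}\omega$.

\begin{lemma}\label{transfer}
Let $t$ be a residual point. Every operator $L\in\C[y,\partial_y]$ which annihilates $\mathcal E$ also annihilates $e^{y\cdot X(t)}$.
\end{lemma}

\begin{proof}
Define $L^\dagger\in\C[x,\partial_x]$, acting on functions on $\C^N$, by $Le^{y\cdot x}=L^\dagger e^{y\cdot x}$. The compactly supported distribution
\[ \chi\longmapsto\int_{T_u}\bigl((L^\dagger\chi)\circ X\bigr)\,\omega \]
on $\R^N$ vanishes on exponentials, so it is zero.

Renumber so that $\varphi_1,\dots,\varphi_n$ are algebraically independent. Let $T''\subset T'$ be a dense Zariski open set on which they are \'etale coordinates and on which stabilizers in $\widetilde W$ are trivial. For $i\le n$ we have on $T''$
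\[
(\partial_i\chi)\circ X=\frac{\partial(\chi\circ X)}{\partial\varphi_i}-\sum_{j>n}\frac{\partial\varphi_j}{\partial\varphi_i}\,(\partial_j\chi)\circ X .
\]
Applying this repeatedly and integrating by parts gives
\begin{equation}\label{parts}
\bigl((L^\dagger\chi)\circ X\bigr)\,\omega=\sum_\beta\bigl((\partial^\beta\chi)\circ X\bigr)\,\omega_\beta+d\eta(\chi).
\end{equation}
Here $\beta$ runs over finitely many multi-indices in the last $N-n$ variables. The $\omega_\beta$ are regular $n$-forms on $T''$, independent of $\chi$. The form $\eta(\chi)$ is a combination of derivatives of $\chi$, composed with $X$, whose coefficients are regular forms on $T''$.

Take a small open set $B\subset T_u\cap T''$. Its image $X(B)$ is a graph over the first $n$ coordinates. If $\chi$ is supported near a point of this graph, the $\widetilde W$-translates of $B$ contribute equally to the distribution above. Hence the integral of \eqref{parts} over $B$ is zero. The normal derivatives $\partial^\beta\chi$ along the graph can be prescribed independently. So each $\omega_\beta$ vanishes on an open subset of $T_u$, and therefore identically. Thus the left side of \eqref{parts} is exact on $T''$ for every entire $\chi$.

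By Theorem \ref{HO}(a), Lemma \ref{fractions} applies to $\mu_t$. It gives linear coordinates $\ell_1,\dots,\ell_n$ on $\fa_\C$ in which the iterated residue of $\mu_t$ is nonzero and each successive pole is simple. Let $\Delta$ be the torus $|\ell_j|=\epsilon_j$ around $t$, where $\epsilon_n,\epsilon_{n-1},\dots,\epsilon_1$ are chosen sufficiently small in this order. A given nonzero holomorphic germ is dominated on $\Delta$ by its lexicographically first monomial. So we may arrange that $\Delta\subset T''$.

By \eqref{local} there is $C\ne0$ such that $\int_\Delta F\omega=C\,F(t)$ for every holomorphic function $F$ on $T$. Exactness now gives $(L^\dagger\chi)(X(t))=0$. We conclude by taking $\chi(x)=e^{y\cdot x}$.
\end{proof}

\begin{prop}\label{lower}
For very general $y$ and every residual point $t$, some branch of $G_1$ has order $\le-1$ at $\varphi(t)$.
\end{prop}

\begin{proof}
Fix $y$. By Proposition \ref{period}, the Wronskian equation of the span of the branches of $G_1$ has rational coefficients and regular singularities. It is an equation of minimal order for $G_1$ over $\C(z)$.

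The coefficients of $G_1$, as a series in $1/z$, are polynomials in $y$. Hence the set $Y_{r,d}$ of those $y$ for which $G_1$ has a nonzero annihilator in $\C[z,\partial_z]$ of order $\le r$ and degree $\le d$ is algebraic. These countably many sets cover $\C^N$, so one of them equals $\C^N$. Take the least $r$ for which this happens. Linear algebra over $\C(y)$ gives a nonzero operator
\[ \mathcal D=\sum_{j\le r}c_j(y,z)\,\partial_z^j,\qquad \mathcal DG_1=0, \]
whose coefficients are polynomials without common factor.

For very general $y$, the minimality of $r$ shows that the solutions of $\mathcal D$ are exactly the linear combinations of branches of $G_1$. Moreover the $c_j(y,z_0)$ do not all vanish at $z_0=y\cdot X(t)$.

For $\operatorname{Re}z$ large, $G_1(z)=\int_0^\infty e^{-sz}\mathcal E(sy)\,ds$. Let $\widehat{\mathcal D}$ be obtained from $\mathcal D$ by $z\mapsto\partial_s$ and $\partial_z\mapsto-s$. The Laplace transform intertwines $\widehat{\mathcal D}$ and $\mathcal D$ up to polynomials in $z$. Since Laplace transforms tend to zero at $+\infty$, we get $\widehat{\mathcal D}\bigl(\mathcal E(sy)\bigr)=0$.

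For each fixed $s\ne0$, the chain rule gives $L_s\in\C[y,\partial_y]$ such that $\widehat{\mathcal D}\bigl(F(sy)\bigr)=(L_sF)(sy)$ for all entire $F$. Lemma \ref{transfer} therefore yields $\widehat{\mathcal D}e^{sz_0}=0$. Transforming back, we find that $\mathcal D\bigl((z-z_0)^{-1}\bigr)$ is a polynomial in $z$.

Now fix a very general $y$, put $\theta=(z-z_0)\partial_z$, and write
\[ \mathcal D=\sum_{k\ge k_0}(z-z_0)^kb_k(\theta),\qquad b_{k_0}\ne0. \]
Some $c_j(y,z_0)$ is nonzero, so $k_0\le0$. The coefficient of the negative power $(z-z_0)^{k_0-1}$ in $\mathcal D\bigl((z-z_0)^{-1}\bigr)$ is $b_{k_0}(-1)$, which must vanish. Thus $-1$ is a root of the indicial polynomial. By the method of Frobenius, some solution has order $-1$ at $z_0$. It is a linear combination of branches of $G_1$, so one of these has order $\le-1$.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}
The span of the $P_\lambda$ with $\lambda\in\Lambda\setminus\{0\}$ generates $\C[T]^W$. Since $\Lambda=\Lambda^*$, it has a basis which is real on $T_u$. The coefficient $c_0$ only translates $z$. The other coefficients range over an open simplex in a real form of this span, and proper algebraic subsets meet the simplex in null sets.

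Propositions \ref{upper} and \ref{lower} give (1). For almost every walk, $\varphi$ separates the $W$-orbits of residual points. Then Proposition \ref{upper}, applied to $f-f(t)$, gives (2).

For symmetric walks, let $\widetilde W$ contain the inversion and use the functions $P_\lambda+P_{\lambda^*}$. They generate $\C[T]^{\widetilde W}$ when $\Lambda$ is large. In this case $G_f$ is unchanged when $f$ is replaced by its $\widetilde W$-average, so the same proof applies. \qed

\section{Resonances beyond the spectral radius}\label{sheet}

\subsection{The jump of the Green function}
In this section the walk is irreducible. Every $A_\lambda$ occurs in a power of $A$, so the exponents of $\varphi$ generate $P$. Their coefficients are positive. Hence $\operatorname{Re}\varphi<\rho$ on $T_u\setminus\{1\}$, and the function $\psi(\nu)=\varphi(e^\nu)$ has positive definite Hessian on $\fa$. By $W$-invariance, $\psi$ has its minimum $\rho$ at $0$, and it is proper. For real $z>\rho$ close to $\rho$, put
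\[ F_f(z)=\frac\kappa{(2\pi)^n}\int_{\psi=z}(f\mu)(e^\nu)\,\frac{d\nu}{d\psi}. \]

\begin{lemma}\label{jump}
For such $z$ one has $G_f^\sharp(z)=G_f(z)+2\pi i^{n+1}F_f(z)$.
\end{lemma}

\begin{proof}
Choose holomorphic coordinates $y$ near $0$, real and positively oriented on $\fa$, such that $\psi=\rho+\sum y_j^2$. Write $\kappa(2\pi)^{-n}f\mu\,d\nu=h(y)\,dy$. Define a holomorphic germ $H$ by $H(s^2)=\int_{S^{n-1}}h(s\theta)\,d\theta$. Then $F_f(\rho+w)=\frac12w^{n/2-1}H(w)$.

Outside a neighbourhood of $1$, the torus $T_u$ contributes a function holomorphic at $\rho$. Near $1$ it is a graph $y=iu+O(|u|^2)$ over $i\R^n$. The straight homotopy to $i\R^n$ stays in the region $\operatorname{Re}\sum y_j^2\le-|u|^2/2$. Modulo functions holomorphic at $w=0$, we thus have
\[
G_f(\rho+w)\equiv\int_{|u|<\epsilon}\frac{h(iu)\,du}{w+|u|^2}
=\frac12\int_0^{\epsilon^2}\frac{v^{n/2-1}H(-v)}{w+v}\,dv .
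\]
When $w$ turns counterclockwise, the pole $v=-w$ crosses the segment from below. This adds $-\pi i\,(e^{i\pi}w)^{n/2-1}H(w)=2\pi i^{n+1}F_f(\rho+w)$.
\end{proof}

We continue $F_f$ radially. Let $z_0>\rho$ be real and let $\Sigma=\{\psi=z_0\}\subset\fa$. For $\nu\in\Sigma$ and $z$ near $z_0$, let $\zeta=\zeta(\nu,z)$ be the solution near $1$ of $\psi(\zeta\nu)=z$. It is real for real $z$, and
\begin{equation}\label{zeta}
\zeta=1+\frac{z-z_0}{d\psi_\nu(\nu)}+O\bigl((z-z_0)^2\bigr),\qquad d\psi_\nu(\nu)>0.
\end{equation}
If $\operatorname{Im}z>0$, then $\operatorname{Im}\zeta>0$. So $\alpha(\zeta\nu)\ne\log a_\alpha$ for all $\alpha$, and $\mu$ is regular at $e^{\zeta\nu}$. Consider
\begin{equation}\label{radial}
F_f(z)=\frac\kappa{(2\pi)^n}\int_\Sigma(f\mu)(e^{\zeta\nu})\,J(\nu,z)\,\frac{d\nu}{d\psi},
\qquad J=\frac{\zeta^{n-1}\,\partial_z\zeta(\nu,z)}{\partial_z\zeta(\nu,z_0)} .
\end{equation}
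Written as an integral over the rays from the origin, this expression does not depend on $z_0$. It therefore continues $F_f$ along the upper side of $(\rho,\infty)$.

\subsection{The numbers $m(t)$}
When $n=1$, the integrals below are finite sums and no integrability estimate is needed. We state the estimates for $n\ge2$.

Let $p\in\fa$, $t=e^p$ and $\xi\in\fa^*\setminus\{0\}$. For $x\in\fa$ and $\delta>0$, put
\[
B(x,\delta)=\frac{\prod_{\alpha\in\Phi_0(t)}(|\alpha(x)|+\delta)}{\prod_{\alpha\in\Phi_1(t)}(|\alpha(x)|+\delta)} .
\]
Given $x$, choose roots $\ell_1,\dots,\ell_n$ successively, with $|\ell_j(x)|$ minimal among the roots outside $\operatorname{span}(\ell_1,\dots,\ell_{j-1})$. Only finitely many bases arise. Put $u_j=|\ell_j(x)|+\delta$. Then
\[ u_1\le\dots\le u_n\asymp|x|+\delta,\qquad |\alpha(x)|+\delta\asymp u_{j(\alpha)}. \]
Lemma \ref{monomial} gives
\begin{equation}\label{size}
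B(x,\delta)\asymp\frac{u_n^{o_n}}{u_1\cdots u_n}\prod_{j<n}\Bigl(\frac{u_j}{u_{j+1}}\Bigr)^{o_j}.
\end{equation}
Let $s$ be the least index with $\xi\in\operatorname{span}(\ell_1,\dots,\ell_s)$. The $\ell_j$ with $j\ne s$ are coordinates on $\ker\xi$.

Suppose now that $t\in\mathcal R$ and $\xi\in\mathcal C_p$. Then $o_n=0$, and Lemma \ref{transversal} gives $o_j\ge1$ for $s\le j<n$. Hence
\begin{equation}\label{dominated}
B(x,\delta)\lesssim u_n^{-1}\prod_{j\ne s}u_j^{-1}\le\prod_{j\ne s}\bigl(|\ell_j(x)|+\delta\bigr)^{-n/(n-1)} .
\end{equation}
Taking $\delta=1$ shows that the integral
\[
m(t,\xi)=\frac{i^n}{(2\pi)^{n-1}}\int_{\ker\xi}\mu_t\Bigl(x+\frac{ip}{\xi(p)}\Bigr)\frac{dx}{d\xi}
\]
converges absolutely. By Lemma \ref{fractions} we can write
\[ \mu_t=\sum_I\frac{c_I}{\prod_{\alpha\in I}\alpha},\qquad c_I\in\mathbf Q, \]
where $I$ runs over the bases of $\fa^*$ contained in $\Phi_1(t)$. Let $\R_{>0}I$ be the open cone spanned by $I$, and define a function on $\fa^*$ by
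\[ D_t=\sum_I\frac{c_I}{[P:\Z I]}\,\mathbf 1_{\R_{>0}I}. \]
Its Laplace transform is $\mu_t$.

\begin{lemma}\label{constant}
The number $m(t)=m(t,\xi)$ is independent of $\xi\in\mathcal C_p$. If $\xi\in\mathcal C_p$ lies on no hyperplane spanned by roots, then
\begin{equation}\label{mformula}
m(t)=D_t(\xi)=\sum_{I:\ \xi\in\R_{>0}I}\frac{c_I}{[P:\Z I]} .
\end{equation}
\end{lemma}

\begin{proof}
Let $\xi$ lie on no such hyperplane, and put $v=p/\xi(p)$. The function $i^n\prod_{\alpha\in I}\alpha(x+iv)^{-1}$ is the Fourier transform, with kernel $e^{i\sigma(x)}$, of
\[ \sigma\longmapsto[P:\Z I]^{-1}\,\mathbf 1_{\R_{>0}I}(\sigma)\,e^{-\sigma(v)} . \]
Its restriction to $\ker\xi$ is the Fourier transform of the push-forward of this density to $\fa^*/\R\xi$.

That restriction is integrable, by the second inequality in \eqref{dominated}, because any $n-1$ elements of $I$ are coordinates on $\ker\xi$. The push-forward is continuous, because $\xi$ is transversal to the walls of the cone. Since $\xi(v)=1$, its value at $0$ is $[P:\Z I]^{-1}$ if $\xi$ lies in the cone, and $0$ otherwise. Fourier inversion gives $m(t,\xi)=D_t(\xi)$.

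Next, fix any $\xi_0\in\mathcal C_p$. The coordinate systems in the bound \eqref{dominated} for $\xi_0$ remain coordinate systems on $\ker\xi$ for $\xi$ near $\xi_0$. So the tails of the integral are uniformly small, and $m(t,\cdot)$ is continuous. It takes finitely many values on a dense subset of the connected set $\mathcal C_p$. Hence it is constant.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}
Take $z=z_0+i\delta$ in \eqref{radial} and let $\delta\to0^+$. Fix $p\in\Sigma$, and put $t=e^p$ and $\xi=d\psi_p$. Let $\nu=p+x\in\Sigma$ be near $p$. By \eqref{zeta},
\begin{align*}
|\alpha(\zeta\nu)-\log a_\alpha|&\asymp|\alpha(x)|+\delta&&\text{for }\alpha\in\Phi_1(t),\\
|\alpha(\zeta\nu)|&\lesssim|\alpha(x)|&&\text{for }\alpha\in\Phi_0(t).
\end{align*}
So the integrand is $O(B(x,\delta))$. For each basis $(\ell_j)$, the $\ell_j$ with $j\ne s$ are local coordinates on $\Sigma$ at $p$.

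\emph{Case 1: $t$ is not residual.} Then $o_n\ge1$. The Hessian of $\psi$ is definite, so $|\xi(x)|\gtrsim|x|^2$ on $\Sigma$. Hence $u_s\gtrsim|x|^2+\delta$, and \eqref{size} gives
\[
B(x,\delta)\lesssim\frac{|x|+\delta}{|x|^2+\delta}\prod_{j\ne s}u_j^{-1}\lesssim\delta^{-1/2}\prod_{j\ne s}u_j^{-1}.
\]
The integral of $B$ over a neighbourhood of $p$ is $O(\delta^{-1/2}|\log\delta|^{n-1})$.

\emph{Case 2: $t$ is residual.} Strict convexity and $\psi(wp)=\psi(p)$ show that $\xi\in\mathcal C_p$. By \eqref{dominated}, the part $|x|>M\delta$ of a neighbourhood of $p$ contributes $O(\delta^{-1}M^{-1/(n-1)})$, uniformly in $M\ge1$. On the part $|x|\le M\delta$, write $x=\delta x'+O(\delta^2)$ with $x'\in\ker\xi$. Then
\[ \zeta\nu-p=\delta\Bigl(x'+\frac{ip}{\xi(p)}\Bigr)+O(\delta^2). \]
We use \eqref{local} and the fact that $\mu_t$ has degree $-n$. Let $\delta\to0$ and then $M\to\infty$. The contribution of this neighbourhood to $\delta F_f(z_0+i\delta)$ tends to
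\[ \frac{\kappa}{2\pi i^n}\,m(t)\,\mu^*(t)\,f(t). \]

The set $\Sigma$ is compact, and $G_f$ is holomorphic at $z_0$. So Lemma \ref{jump} gives
\[
\lim_{\delta\to0^+}i\delta\,G^\sharp_f(z_0+i\delta)=-\kappa\sum_{t\in\mathcal R,\ \varphi(t)=z_0}m(t)\,\mu^*(t)\,f(t).
\]
The error term follows from Proposition \ref{period}.

Finally, consider $t_0$, for which $\varphi(t_0)=1$. Every positive root has a simple root of the same length in its support. So $\Phi_1(t_0)$ is the set of simple roots, and $\Phi_0(t_0)$ is empty. Thus $t_0\in\mathcal R$. The form $\langle\log t_0,\cdot\rangle$ lies in the open cone spanned by the simple roots, so $m(t_0)=[P:\Z\Phi]^{-1}\ne0$. The numbers $m(t)$ and $\mu^*(t)$ are constant on $W$-orbits, and the spherical functions of distinct orbits are linearly independent. Hence the residue at $1$ is nonzero. \qed

\begin{example}
Let $\Phi=B_2$, with $\log a_\alpha=k$ on the long roots and $k'$ on the short roots, where $k'\notin\{k/2,k\}$. For $p=(k',k'-k)$ and $t=e^p$ we have $\Phi_1(t)=\{e_1,e_1-e_2\}$ and $\Phi_0(t)=\emptyset$. So $t$ is residual. Since
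\[ p=(2k'-k)e_1+(k-k')(e_1-e_2), \]
formula \eqref{mformula} shows that $m(t)\ne0$ exactly when $k/2<k'<k$. In the other cases $\varphi(t)$ is still a resonance of almost every walk, by Theorem \ref{main1}, but on another branch.
\end{example}

\section{The case of equal parameters}\label{equal}

\subsection{Residual points and distinguished orbits}
Assume that $a_\alpha=q$ and $b_\alpha=1$ for all $\alpha$. By Bala--Carter theory, $e\mapsto Wt_e$ is a bijection from the distinguished nilpotent orbits of $\g$ onto $W\backslash\mathcal R$; see \cite{HO1} and \cite[Section 8]{Op1}.

Fix $e$ and write $t=t_e$ and $p=\frac12(\log q)h$. Let $\g_j$ be the $j$-eigenspace of $\operatorname{ad}h$. Then $\Phi_0(t)$ is the root system of $\g_0$, and $\Phi_1(t)$ is the set of weights of $\g_2$. Moreover $\dim\g_0=\dim\g_2=r$. Let $W_p$ be the stabilizer of $p$, which is the Weyl group of $\g_0$.

\begin{prop}\label{moment}
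One has $m(t_e)=|W_p|/|C(e)|$.
\end{prop}

\begin{proof}
Let $K\supset T_u$ be a maximal compact subgroup of $\widehat G$. Let $v\mapsto v^*$ be the antilinear involution of $\g$ equal to $-1$ on $\operatorname{Lie}K$. If $\langle\,,\rangle$ is the Killing form, then $|v|^2=\langle v,v^*\rangle$ is a Hermitian norm. Let $K_0$ be the centralizer of $h$ in $K$; it is connected. Put $\fp=i\operatorname{Lie}K_0\supset\fa$. Fix a Lebesgue measure on $\fp$, the dual measure on $\fp^*$, and the corresponding Haar measure on $K_0$.

Consider the moment map
\[ \Psi:\g_2\to\fp^*,\qquad \Psi(v)(X)=\langle[X,v],v^*\rangle=\langle X,[v,v^*]\rangle . \]
It is proper, since $\Psi(v)(h)=2|v|^2$. Let $M$ be the push-forward under $\Psi$ of $\pi^{-r}dv$, where $dv$ is Lebesgue measure. We compute the density of $M$ at $\xi=\langle h,\cdot\rangle$ in two ways.

The fibre $\Psi^{-1}(\xi)$ consists of those $v$ for which $(v,h,v^*)$ is an $\mathfrak{sl}_2$-triple. Such a triple gives a homomorphism $SU(2)\to K$. Triples with the same neutral element are conjugate, by Mal'cev's theorem \cite[Section 3.4]{CM}. Every homomorphism $SU(2)\to\widehat G$ is conjugate to one with values in $K$, uniquely up to $K$-conjugacy. So the fibre is a single $K_0$-orbit, and the stabilizer is isomorphic to the finite group $C(e)$.

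If $(X_j)$ is a basis of $\fp$, the components of $\Psi$ have gradients $2[X_j,v]$, while the orbit has tangent vectors $i[X_j,v]$. These vectors are independent over $\R$, so $\xi$ is a regular value. The two Gram matrices differ by a factor $4$. By the coarea formula, $M$ has a continuous density near $\xi$, and
\begin{equation}\label{coarea}
M(\xi)=\frac{\operatorname{vol}K_0}{(2\pi)^r\,|C(e)|}.
\end{equation}

On the other hand, take Fourier transforms with kernel $e^{-i\sigma(X)}$. A Gaussian integral shows that the finite measure $e^{-\sigma(p)}M$ on $\fp^*$ has transform $\det(p+iX\,|\,\g_2)^{-1}$. The function $e^{-\sigma(p)}D_t(\sigma)$ on $\fa^*$ has transform
\[ \mu_t(p+ix)=\det(p+ix\,|\,\g_2)^{-1}\prod_{\alpha\in\Phi_0(t),\ \alpha>0}\alpha(x)^2 . \]
By Lemma \ref{constant}, $D_t=m(t)$ almost everywhere near $\xi|_\fa\in\mathcal C_p$. We apply Fourier inversion at $\xi$ on both spaces, with the summability factor $e^{-\epsilon|X|^2}$. The integrand on $\fp$ is $K_0$-invariant, and $T_u$ has volume $(2\pi)^n$. Weyl's integration formula therefore gives
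\[ M(\xi)=\frac{\operatorname{vol}K_0}{(2\pi)^r\,|W_p|}\,m(t). \]
Comparison with \eqref{coarea} proves the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{main3}}
By \eqref{local},
\[
\mu^*(t_e)=(-1)^n\,\frac{\prod_{\alpha(h)\ne0}(1-q^{\alpha(h)/2})}{\prod_{\alpha(h)\ne2}(1-q^{\alpha(h)/2-1})}.
\]
Including the $n$ zero weights of $\g$ in the denominator multiplies it by $(1-q^{-1})^n$. After this, a simple summand of dimension $2k+1$ contributes $(1-q^k)/(1-q^{-k-1})$. Here $k$ is a positive integer, because $e$ is distinguished. Since $r\equiv n\pmod 2$, we get
\[ \mu^*(t_e)=(1-q^{-1})^n\prod_{i=1}^r\frac{q^{k_i}-1}{1-q^{-k_i-1}}. \]
The orbit $Wt_e$ has $|W|/|W_p|$ points. The factorization of the Poincar\'e polynomial gives $\kappa|W|(1-q^{-1})^n=\prod_j(1-q^{-d_j})$. So Proposition \ref{moment} yields
\[ \kappa\sum_{t\in Wt_e}m(t)\mu^*(t)=R_e>0. \]
The theorem follows from Theorem \ref{main2}. \qed

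\subsection{Examples}
For the regular orbit, the resonance is $z=1$, the spherical function is constant, and
\[ R_e=[P:\Z\Phi]^{-1}\prod_{j=1}^n(q^{d_j-1}-1). \]

\begin{example}[Trees]
For the simple random walk on the tree of degree $q+1$, Kesten's formula is
\[ G(x,x;z)=\frac{2q}{(q-1)z+\sqrt{(q+1)^2z^2-4q}}. \]
The other branch has poles at $\pm1$, the values of $\varphi$ at the residual points. Its residue at $1$ is $-(q-1)/2$, in agreement with Theorem \ref{main3}.
\end{example}

\begin{example}[Type $\widetilde A_2$]
The only resonance of $G^\sharp$ on $(\rho,\infty)$ is $z=1$. Its residue is $-(q-1)^2(q+1)/3$, which is minus the Euler characteristic of the building per vertex.
\end{example}

\begin{example}[Type $\widetilde G_2$]
There are two distinguished orbits. The regular one gives the residue $-(q-1)(q^5-1)$ at $z=1$. For the subregular one, $C(e)=S_3$ and $(k_i)=(1,1,1,2)$. It gives a resonance at which $G^\sharp(x,x;z)$ has residue
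\[ -\tfrac16\,q(q-1)^2(q^2-q+1). \]
\end{example}

\appendix
\section{Two lemmas on logarithmic forms}

The first lemma is a known description of logarithmic forms on a hyperplane arrangement; compare \cite{ESV,BV}. The order of a rational function along a linear subspace means the order of vanishing of its numerator minus that of its denominator.

\begin{lemma}\label{fractions}
Let $\vartheta$ be a homogeneous rational function of degree $-n$ on $\C^n$ whose denominator is a product of linear forms. Assume that its order along every linear subspace $\fb$ is at least $-\operatorname{codim}\fb$.
\begin{enumerate}
\item The function $\vartheta$ is a linear combination of fractions $1/(\ell_1\cdots\ell_n)$, where the $\ell_j$ are independent factors of its denominator. The coefficients can be taken rational if the data are rational.
\item If $\vartheta\ne0$, it has a nonzero iterated residue along some flag, and each successive pole is simple.
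\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. If $n>0$ and $\vartheta\ne0$, then $\vartheta$ has a pole along some hyperplane $H=\ker\ell$, and this pole is simple. The residue $(\ell\vartheta)|_H$ is nonzero and satisfies the hypotheses on $H$. Indeed, along a subspace of $H$, restriction cannot lower the order of the numerator, and it preserves the order of each remaining linear factor of the denominator. This proves (2).

By induction, the residue is a combination of fractions $1/(\ell_2\cdots\ell_n)|_H$. Subtract the corresponding combination of the $1/(\ell\ell_2\cdots\ell_n)$ from $\vartheta$. The difference satisfies the hypotheses and has fewer polar hyperplanes. Repeating this step proves (1).
\end{proof}

The second lemma is the variant of Malgrange's argument \cite{Ma} used in Proposition \ref{upper}.

\begin{lemma}\label{integrable}
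Let $g:Z\to\C$ be a projective morphism, with $Z$ smooth of dimension $n+1$. Let $H$ be a divisor whose components dominate $\C$, such that $H\cup g^{-1}(z_0)$ has simple normal crossings. Let $\Omega$ be an $(n+1)$-form which is holomorphic on $Z\setminus H$ over a disc around $z_0$. For small $\tau>0$, let $\gamma(\tau)$ be a locally constant family of classes in $H_n(g^{-1}(z_0+\tau)\setminus H)$. Then the function $\tau\mapsto\int_{\gamma(\tau)}\Omega/dg$ is integrable near $0$.
\end{lemma}

\begin{proof}
Let $\varrho$ be the squared norm of the canonical section of $\mathcal O(H)$ for a smooth semialgebraic metric. Near a point of $H\cap g^{-1}(z_0)$, choose coordinates in which $g-z_0$ is a monomial in some variables and $H$ is defined by a product of other variables. Let $w$ be one of the latter. The real vector field generating $w\mapsto e^sw$ preserves $g$ and $H$. Near the point, the derivative of $\varrho$ along it is at least $\varrho$.

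A partition of unity now gives $\eta>0$ and a compactly supported vector field $V$ which preserves $g$ and $H$, with $V\varrho\ge0$ everywhere and
\[ V\varrho\ge\varrho\quad\text{on }\{\varrho\le\eta,\ |g-z_0|\le\eta\}. \]
For $\tau\le\eta$, its flow moves any compact subset of $g^{-1}(z_0+\tau)\setminus H$ into $\{\varrho\ge\eta\}$.

By Hardt's theorem \cite{Ha}, the family of compact sets $g^{-1}(z_0+\tau)\cap\{\varrho\ge\eta\}$ is semialgebraically trivial over some interval $(0,\epsilon)$. Represent $\gamma$ by a semialgebraic cycle in one of these sets, and transport it by the trivialization. The resulting cycles represent the classes $\gamma(\tau)$. They sweep out a semialgebraic $(n+1)$-chain contained in a compact subset of $Z\setminus H$. This chain has finite volume, and $\Omega$ is bounded on it. Fubini's theorem completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AST} J.-Ph. Anker, B. Schapira, B. Trojan, \emph{Sharp estimates for distinguished random walks on affine buildings of type $\widetilde A_r$}, arXiv:2312.01781.
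\bibitem{Ao} K. Aomoto, \emph{Spectral theory on a free group and algebraic curves}, J. Fac. Sci. Univ. Tokyo 31 (1984).
\bibitem{APW} C. Arends, C. Peterson, T. Weich, \emph{Resonances on geometrically finite graphs}, arXiv:2603.26443.
\bibitem{BV} M. Brion, M. Vergne, \emph{Arrangement of hyperplanes I: rational functions and Jeffrey--Kirwan residue}, Ann. Sci. \'Ec. Norm. Sup\'er. 32 (1999).
\bibitem{Br} J.-L. Brylinski, \emph{Transformations canoniques, dualit\'e projective, th\'eorie de Lefschetz, transformations de Fourier et sommes trigonom\'etriques}, Ast\'erisque 140--141 (1986).
\bibitem{CM} D. Collingwood, W. McGovern, \emph{Nilpotent orbits in semisimple Lie algebras}, Van Nostrand Reinhold, 1993.
\bibitem{De} P. Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. 163, 1970.
\bibitem{ESV} H. Esnault, V. Schechtman, E. Viehweg, \emph{Cohomology of local systems on the complement of hyperplanes}, Invent. Math. 109 (1992).
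\bibitem{Ha} R. Hardt, \emph{Semi-algebraic local-triviality in semi-algebraic mappings}, Amer. J. Math. 102 (1980).
\bibitem{HO1} G. Heckman, E. Opdam, \emph{Yang's system of particles and Hecke algebras}, Ann. of Math. 145 (1997).
\bibitem{HO2} G. Heckman, E. Opdam, \emph{Harmonic analysis for affine Hecke algebras}, Current Developments in Mathematics 1996.
\bibitem{He} V. Heiermann, \emph{D\'ecomposition spectrale et repr\'esentations sp\'eciales d'un groupe r\'eductif $p$-adique}, J. Inst. Math. Jussieu 3 (2004).
\bibitem{HP} J. Hilgert, A. Pasquale, \emph{Resonances and residue operators for symmetric spaces of rank one}, J. Math. Pures Appl. 91 (2009).
\bibitem{HPP1} J. Hilgert, A. Pasquale, T. Przebinda, \emph{Resonances for the Laplacian on Riemannian symmetric spaces: the case of $SL(3,\R)/SO(3)$}, Represent. Theory 21 (2017).
\bibitem{HPP2} J. Hilgert, A. Pasquale, T. Przebinda, \emph{Resonances for the Laplacian on products of two rank one Riemannian symmetric spaces}, J. Funct. Anal. 272 (2017).
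\bibitem{JK} L. Jeffrey, F. Kirwan, \emph{Localization for nonabelian group actions}, Topology 34 (1995).
\bibitem{KO} D. Kazhdan, A. Okounkov, \emph{On the unramified Eisenstein spectrum}, arXiv:2203.03486.
\bibitem{Ke} H. Kesten, \emph{Symmetric random walks on groups}, Trans. Amer. Math. Soc. 92 (1959).
\bibitem{Mac} I. G. Macdonald, \emph{Spherical functions on a group of $p$-adic type}, Ramanujan Institute, Madras, 1971.
\bibitem{Ma} B. Malgrange, \emph{Int\'egrales asymptotiques et monodromie}, Ann. Sci. \'Ec. Norm. Sup\'er. 7 (1974).
\bibitem{MV} R. Mazzeo, A. Vasy, \emph{Analytic continuation of the resolvent of the Laplacian on symmetric spaces of noncompact type}, J. Funct. Anal. 228 (2005).
\bibitem{MW} R. Miatello, C. Will, \emph{The residues of the resolvent on Damek--Ricci spaces}, Proc. Amer. Math. Soc. 128 (2000).
\bibitem{Ni} N. Nilsson, \emph{Some growth and ramification properties of certain integrals on algebraic manifolds}, Ark. Mat. 5 (1965).
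\bibitem{Op1} E. Opdam, \emph{On the spectral decomposition of affine Hecke algebras}, J. Inst. Math. Jussieu 3 (2004).
\bibitem{Op2} E. Opdam, \emph{The central support of the Plancherel measure of an affine Hecke algebra}, Mosc. Math. J. 7 (2007).
\bibitem{Pa1} J. Parkinson, \emph{Spherical harmonic analysis on affine buildings}, Math. Z. 253 (2006).
\bibitem{Pa2} J. Parkinson, \emph{Isotropic random walks on affine buildings}, Ann. Inst. Fourier 57 (2007).
\bibitem{Re} M. Reeder, \emph{Formal degrees and $L$-packets of unipotent discrete series representations of exceptional $p$-adic groups}, J. Reine Angew. Math. 520 (2000).
\bibitem{St} A. Strohmaier, \emph{Analytic continuation of resolvent kernels on noncompact symmetric spaces}, Math. Z. 250 (2005).
\bibitem{Tr} B. Trojan, \emph{Heat kernel and Green function estimates on affine buildings}, arXiv:1310.2288.
\bibitem{Ve} J.-L. Verdier, \emph{Stratifications de Whitney et th\'eor\`eme de Bertini--Sard}, Invent. Math. 36 (1976).
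\end{thebibliography}

\end{document}
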